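\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Skew bracoids and Hopf-Galois structures]{A direct connection between skew bracoids and Hopf-Galois structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Martin-Lyons and Truman showed that the Hopf-Galois structures on a finite separable extension $ L/K $ correspond bijectively with certain skew bracoids. Their proof rests on the theorem of Greither and Pareigis. We give a short self-contained proof that does not. We view the elements $ x $ of the additive group of the skew bracoid as embeddings of $ L $, and the elements $ h $ of the Hopf algebra as endomorphisms of $ L $; the correspondence is then expressed by the single equation $ x \circ h = x \star h $. The theorem of Greither and Pareigis is obtained as a consequence.
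\end{abstract}

\maketitle

\section{Introduction} \label{sec_introduction}

Hopf-Galois theory, which originates with Chase and Sweedler \cite{CS69}, replaces the Galois group of a field extension $ L/K $ with a Hopf algebra acting on $ L $. Suppose that $ L $ is contained in a Galois extension $ E $ of $ K $, and write $ G = \Gal(E/K) $ and $ X = G/\Gal(E/L) $. Greither and Pareigis \cite{GP87} proved, with $ E $ the Galois closure of $ L/K $, that the \textit{Hopf-Galois structures} on $ L/K $ are classified by the regular subgroups of $ \Perm(X) $ normalized by the image of $ G $. When $ L/K $ is Galois these subgroups are related to the \textit{skew braces} of Guarnieri and Vendramin \cite{GV17}. This relationship was found in \cite{Ba16} and \cite[Appendix A]{SV18}, and was put in bijective form by Stefanello and Trappeniers \cite[Theorem 3.1]{ST23}. Martin-Lyons and Truman \cite[Theorem 5.1]{MLT24} extended it to all separable extensions by introducing \textit{skew bracoids}: the Hopf-Galois structures on $ L/K $ correspond with the operations $ \star $ on $ X $ that make the pair $ (G,X) $ into a skew bracoid.

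The proofs in \cite{ST23} and \cite{MLT24} translate between operations and regular subgroups, and leave everything that concerns Hopf algebras to the theorem of Greither and Pareigis. The usual proof of that theorem (\cite{GP87}, \cite[Section 6]{Ch00}) extends scalars so that $ L $ becomes a product of copies of $ E $, classifies the Hopf-Galois structures on this split algebra by means of the dual Hopf algebra and idempotents, and then determines which of the Hopf algebras and actions descend to $ K $. Alternatively, one can dualize and appeal to the equivalence between \'etale algebras and finite Galois sets (recalled in \cite[Section 3]{Re08}, for example), which turns a Hopf-Galois structure into a torsor.

In this paper we prove the theorem of Martin-Lyons and Truman, including the part due to Greither and Pareigis, by a more direct argument. The set $ X $ of embeddings of $ L $ in $ E $ is a basis of the $ E $-vector space $ V = \Hom_{K}(L,E) $, and a Hopf algebra $ H $ giving a Hopf-Galois structure is a subset of $ V $. We show that $ H $ and $ \star $ correspond precisely when
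\[ x \circ h = x \star h \mbox{ for all } x \in X \mbox{ and } h \in H. \]
This equation defines $ \star $ in terms of $ H $ and $ H $ in terms of $ \star $, and the skew bracoid relation comes from the associative law $ g \circ (x \circ h) = (g \circ x) \circ h $. Since the elements of $ H $ are already functions on $ L $, there is no action to construct or descend, and the module algebra axioms are inherited from $ V $. We need no dual Hopf algebra, no classification in the split case, no equivalence of categories, and no reduction to the Galois closure. Beyond elementary Galois theory, we use only that the grouplike elements of a Hopf algebra form a group and that a bialgebra has at most one antipode.

The theorem is not new, and several ingredients of the proof are borrowed. The idea of turning $ H $ into a group algebra by extending scalars, and recovering it as a fixed ring, is that of Greither and Pareigis. The formula for the Hopf algebra attached to $ \star $ appears in \cite[Theorem 3.1]{ST23} and \cite[Proposition 5.7]{MLT24}, where it is deduced from their theorem. Section \ref{sec_regular} is a condensed form of the group theory in those two proofs, which goes back to \cite[Theorem 4.2]{GV17}. In the language of Hopf algebras $ V $ is a Hopf-Galois co-object, and the link between such co-objects and groups without a chosen identity is studied in general by Brzezi\'nski and Hryniewicka \cite{BH23}. Our contribution is to take the equation above as the definition of the correspondence, and the short proof that results.

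In Section \ref{sec_regular} we relate skew bracoids to regular subgroups (Proposition \ref{prop_bracoid}). In Section \ref{sec_embeddings} we restate the definition of a Hopf-Galois structure in terms of $ V $ (Proposition \ref{prop_HGS}) and recall Galois descent, with proof. Finally, in Section \ref{sec_HGS} we prove the main theorem (Theorem \ref{thm_main}) and check that our bijections agree with those of \cite{GP87} and \cite{MLT24}.

\textbf{Conventions} Groups and field extensions are finite throughout. The symbol $ \circ $ always means composition of functions.

\section{Skew bracoids and regular subgroups} \label{sec_regular}

In this section we deal with the part of the theorem that involves only groups. We begin with the definition from \cite{MLT24}.

\begin{definition}
Let $ (G,\cdot) $ and $ (N,\star) $ be groups, and let $ \odot $ be a transitive action of $ G $ on the set $ N $. Then $ (G,\cdot,N,\star,\odot) $ is a \textit{skew bracoid} if
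\begin{equation} \label{eqn_relation}
g \odot (x \star y) = (g \odot x) \star (g \odot e_{N})^{-1} \star (g \odot y)
\end{equation}
for all $ g \in G $ and $ x,y \in N $, where $ e_{N} $ is the identity element of $ N $.
\end{definition}

Fix a group $ G $ with identity $ e $ and a subgroup $ G' $. Let $ X = G/G' $, write $ \bar{g} = gG' $, let $ \odot $ be left translation of cosets, and let $ \lambda_{\odot} : G \rightarrow \Perm(X) $ be the associated homomorphism. A subgroup of $ \Perm(X) $ is \textit{regular} if it acts simply transitively on $ X $, and \textit{$ G $-stable} if it is normalized by $ \lambda_{\odot}(G) $.

By a \textit{group law} on $ X $ we mean a binary operation $ \star $ that makes $ X $ a group with identity $ \bar{e} $. Inverses of elements of $ X $ are taken with respect to $ \star $. The rule $ \rho_{\star}(y)[x] = x \star y^{-1} $ defines an isomorphism from $ (X,\star) $ onto a regular subgroup $ \rho_{\star}(X) $ of $ \Perm(X) $, the group of right translations.

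\begin{remark}
The requirement that the identity be $ \bar{e} $ is implicit in \cite[Theorem 5.1]{MLT24} and explicit in \cite[Section 5]{ML24}. It cannot be omitted: if $ |X|=2 $ then both group structures on $ X $ satisfy \eqref{eqn_relation}, but $ \Perm(X) $ has only one regular subgroup.
\end{remark}

\begin{proposition} \label{prop_Cayley}
The map $ \star \mapsto \rho_{\star}(X) $ is a bijection from group laws on $ X $ to regular subgroups of $ \Perm(X) $.
\end{proposition}
\begin{proof}
Given a regular subgroup $ N $, let $ \eta_{y} $ be the element of $ N $ that sends $ \bar{e} $ to $ y $. A group law whose right translations form $ N $ can only be $ x \star y = \eta_{y}[x] $. This operation satisfies $ \eta_{x \star y} = \eta_{y}\eta_{x} $, and $ \eta_{\bar{e}} $ is the identity, so it is indeed a group law, and its right translations form $ N $.
\end{proof}

\begin{proposition} \label{prop_bracoid}
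For a group law $ \star $ on $ X $ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $ (G,\cdot,X,\star,\odot) $ is a skew bracoid;
\item for each $ g \in G $ and $ y \in X $ there exists $ y' \in X $ such that
\begin{equation} \label{eqn_translation}
g \odot (x \star y) = (g \odot x) \star y' \mbox{ for all } x \in X;
\end{equation}
\item $ \rho_{\star}(X) $ is $ G $-stable.
\end{enumerate}
In this case the \textit{$ \gamma $-function} $ {}^{\gamma(g)}y = \bar{g}^{-1} \star (g \odot y) $ is an action of $ G $ on $ (X,\star) $ by automorphisms, and $ \rho_{\star} $ carries it to conjugation by $ \lambda_{\odot}(G) $.
\end{proposition}
\begin{proof}
Putting $ x = \bar{e} $ in \eqref{eqn_translation} forces $ y' = {}^{\gamma(g)}y $, and with this value \eqref{eqn_translation} is \eqref{eqn_relation}. Thus (a) and (b) are equivalent. Equation \eqref{eqn_translation} also says that $ \lambda_{\odot}(g) \rho_{\star}(y)^{-1} = \rho_{\star}(y')^{-1} \lambda_{\odot}(g) $, that is,
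\[ \lambda_{\odot}(g) \rho_{\star}(y) \lambda_{\odot}(g)^{-1} = \rho_{\star}(y'). \]
Thus (b) and (c) are equivalent, and when they hold $ \gamma $ is the conjugation action transported along the isomorphism $ \rho_{\star} $.
\end{proof}

\begin{example} \label{eg_affine}
Let $ G $ be a transitive group of affine permutations $ k \mapsto b+uk $ of $ \mathbb{Z}/n\mathbb{Z} $, and let $ G' $ be the stabilizer of $ 0 $, so that $ X = \mathbb{Z}/n\mathbb{Z} $. Since $ b+u(k+\ell) = (b+uk)+u\ell $, addition satisfies (b), and so gives a skew bracoid.
\end{example}

\section{Embeddings and endomorphisms} \label{sec_embeddings}

From now on $ E/K $ is a Galois extension with group $ G $, and $ L $ is an intermediate field with $ G' = \Gal(E/L) $ and $ [L:K]=n $. We identify $ \bar{g} \in X $ with the restriction of $ g $ to $ L $. Then $ X $ is the set of all $ K $-algebra homomorphisms $ L \rightarrow E $, the element $ \bar{e} $ is the inclusion, and $ g \odot x = g \circ x $.

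Let $ V = \Hom_{K}(L,E) $, an $ E $-vector space of dimension $ n $ that contains $ \End_{K}(L) $. By Dedekind's lemma on the independence of characters, $ X $ is a basis of $ V $. The rule $ (f \otimes f')(s,t) = f(s)f'(t) $ identifies $ V \otimes_{E} V $ with the space of $ K $-bilinear maps $ L \times L \rightarrow E $, as we see by choosing a $ K $-basis of $ L $. We may therefore define $ E $-linear maps $ \Delta : V \rightarrow V \otimes_{E} V $ and $ \varepsilon : V \rightarrow E $ by
\[ \Delta(f)(s,t) = f(st), \qquad \varepsilon(f) = f(1). \]
The conditions $ \Delta(f) = f \otimes f $ and $ \varepsilon(f)=1 $ say exactly that $ f $ is an algebra homomorphism. Hence $ V $ is a coalgebra whose set of grouplike elements is the basis $ X $. In particular, any group law $ \star $ on $ X $ extends $ E $-bilinearly to $ V $, and makes $ V $ the group algebra $ E[X,\star] $, with its usual comultiplication and counit.

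\begin{definition}
A \textit{Hopf-Galois structure} on $ L/K $ is a $ K $-Hopf algebra $ H $ together with a left $ H $-module structure on the $ K $-vector space $ L $ such that
\begin{equation} \label{eqn_module_algebra}
h(st) = \sum h_{(1)}(s)h_{(2)}(t) \quad \mbox{and} \quad h(1) = \varepsilon_{H}(h)
\end{equation}
for all $ h \in H $ and $ s,t \in L $, and such that the map $ j : L \otimes_{K} H \rightarrow \End_{K}(L) $ given by $ j(s \otimes h)(t) = s\,h(t) $ is bijective. Two structures are regarded as the same if there is an isomorphism of Hopf algebras between them that respects the actions.
\end{definition}

Since $ j $ is injective, $ H $ acts faithfully, and we always identify it with a subalgebra of $ \End_{K}(L) $.

\begin{proposition} \label{prop_HGS}
Let $ H $ be a $ K $-subalgebra of $ \End_{K}(L) $ equipped with the structure of a Hopf algebra. Then $ H $ gives a Hopf-Galois structure on $ L/K $ if and only if the map $ E \otimes_{K} H \rightarrow V $, $ a \otimes h \mapsto ah $, is an isomorphism of $ E $-coalgebras. Two Hopf-Galois structures are the same if and only if they are equal as subsets of $ \End_{K}(L) $.
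\end{proposition}
\begin{proof}
The equations \eqref{eqn_module_algebra} say that the map respects comultiplication and counit. Choose $ K $-bases $ (h_{i}) $ of $ H $ and $ (t_{k}) $ of $ L $. The map in the statement is bijective if and only if the matrix $ (h_{i}(t_{k})) $ is square with nonzero determinant, and the same is true of $ j $. This proves the first claim.

Structures that are the same clearly have the same image in $ \End_{K}(L) $. Conversely, the subset $ H $ determines the multiplication (it is composition) and the comultiplication and counit (they are the restrictions of $ \Delta $ and $ \varepsilon $), and hence also the antipode.
\end{proof}

The only other tool we need is the following standard form of Galois descent.

\begin{proposition} \label{prop_descent}
Suppose that $ G $ acts on a group $ N $ by automorphisms, and let $ G $ act on $ W = E[N] $ through both $ E $ and $ N $. Then $ W^{G} $ is a $ K $-Hopf algebra under the restricted operations, and the natural map $ E \otimes_{K} W^{G} \rightarrow W $ is an isomorphism of $ E $-Hopf algebras.
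\end{proposition}
\begin{proof}
Let $ (a_{i}) $ and $ (b_{i}) $ be $ K $-bases of $ E $ that are dual under the trace form, so that $ a = \sum_{i} a_{i} \Tr(b_{i}a) $ for all $ a \in E $. By Dedekind's lemma $ \sum_{i} a_{i}\,g(b_{i}) $ is $ 1 $ for $ g=e $ and $ 0 $ otherwise. These two identities show that
\[ w \mapsto \sum_{i} a_{i} \otimes \sum_{g \in G} {}^{g}(b_{i}w) \]
is, respectively, a left and a right inverse of the natural map. It follows that $ W \otimes_{E} W = E \otimes_{K} (W^{G} \otimes_{K} W^{G}) $, with $ G $ acting on the factor $ E $ only, so $ (W \otimes_{E} W)^{G} = W^{G} \otimes_{K} W^{G} $. The structure maps of $ W $ commute with $ G $, so they restrict to the fixed points, where they satisfy the same axioms.
\end{proof}

\section{Connecting skew bracoids with Hopf-Galois structures directly} \label{sec_HGS}

We retain the notation of Section \ref{sec_embeddings}. Note that $ E $ need not be the Galois closure of $ L/K $.

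\begin{theorem} \label{thm_main}
The following sets are in bijection:
\begin{enumerate}[label=(\roman*)]
\item the group laws $ \star $ on $ X $ for which $ (G,\cdot,X,\star,\odot) $ is a skew bracoid;
\item the $ G $-stable regular subgroups of $ \Perm(X) $;
\item the Hopf-Galois structures on $ L/K $.
\end{enumerate}
The group law $ \star $ corresponds to the subgroup $ \rho_{\star}(X) $, and to the unique Hopf-Galois structure $ H $ such that
\begin{equation} \label{eqn_key}
f \circ h = f \star h \mbox{ for all } f \in V \mbox{ and } h \in H.
\end{equation}
\end{theorem}
\begin{proof}
Propositions \ref{prop_Cayley} and \ref{prop_bracoid} give the bijection between (i) and (ii). We show that each $ H $ in (iii) satisfies \eqref{eqn_key} for exactly one $ \star $ in (i), and vice versa. Both sides of \eqref{eqn_key} are $ E $-linear in $ f $, so it is always enough to check it for $ f $ in a spanning set of $ V $.

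First let $ H $ be a Hopf-Galois structure. By Proposition \ref{prop_HGS} the coalgebra $ V = E \otimes_{K} H $ is an $ E $-Hopf algebra with identity $ \bar{e} $; call its multiplication $ \star $. Its grouplike elements form a group, so $ \star $ restricts to a group law on $ X $. Equation \eqref{eqn_key} holds for $ f \in H $, and hence for all $ f $. Since $ H $ spans $ V $, no other $ E $-bilinear product satisfies it.

Now let $ g \in G $ and $ y \in X $. Write $ y = \sum_{i} c_{i}h_{i} $ with $ c_{i} \in E $ and $ h_{i} \in H $, and put $ y' = \sum_{i} g(c_{i})h_{i} $. Using \eqref{eqn_key} twice, for all $ x \in X $ we have
\[ g \circ (x \star y) = g \circ \sum_{i} c_{i}\,(x \circ h_{i}) = \sum_{i} g(c_{i})\,(g \circ x \circ h_{i}) = (g \circ x) \star y'. \]
The case $ x = \bar{e} $ shows that $ y' = \bar{g}^{-1} \star (g \circ y) $ lies in $ X $. Thus \eqref{eqn_translation} holds, and $ \star $ belongs to (i).

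Conversely, let $ \star $ belong to (i). Let $ G $ act on $ V = E[X,\star] $ through $ E $ and the $ \gamma $-function, writing $ f \mapsto {}^{g}f $ for this action, and put $ H = V^{G} $. The definition of $ \gamma $ reads $ g \circ x = \bar{g} \star {}^{\gamma(g)}x $ for $ x \in X $, so $ g \circ f = \bar{g} \star {}^{g}f $ for all $ f \in V $. Since $ \bar{g} $ is invertible in $ V $, we obtain
\begin{equation} \label{eqn_H}
H = \{ h \in V \mid g \circ h = \bar{g} \star h \mbox{ for all } g \in G \}.
\end{equation}
Let $ h \in H $. Taking $ g \in G' $ gives $ g \circ h = h $, so $ h $ maps $ L $ into $ E^{G'} = L $. Hence $ g \circ h = \bar{g} \circ h $ for all $ g \in G $, and \eqref{eqn_H} gives \eqref{eqn_key} for $ f \in X $, and so for all $ f $. By Proposition \ref{prop_descent}, $ H $ is a $ K $-Hopf algebra with $ E \otimes_{K} H = V $ as $ E $-Hopf algebras. Its identity is $ \bar{e} $, and by \eqref{eqn_key} its multiplication is composition. Therefore $ H $ is a Hopf-Galois structure, by Proposition \ref{prop_HGS}.

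Finally, any Hopf-Galois structure that satisfies \eqref{eqn_key} for this $ \star $ is contained in the set \eqref{eqn_H}. Both have dimension $ n $ over $ K $, so they are equal.
\end{proof}

The proof also gives the familiar formulae, which show that these are the bijections of \cite{GP87} and \cite{MLT24}.

\begin{corollary}
Let $ \star $, $ N $, and $ H $ correspond under Theorem \ref{thm_main}. Then $ H = E[X,\star]^{G} \cong E[N]^{G} $, where $ G $ acts on $ X $ by the $ \gamma $-function and on $ N $ by conjugation. In these two descriptions the action on $ t \in L $ is
\[ \Big( \sum_{x \in X} c_{x}x \Big)(t) = \sum_{x \in X} c_{x}\,x(t) \quad \mbox{and} \quad \Big( \sum_{\eta \in N} c_{\eta}\eta \Big)(t) = \sum_{\eta \in N} c_{\eta}\,\big(\eta^{-1}[\bar{e}]\big)(t). \]
\end{corollary}
\begin{proof}
The first description is the construction of $ H $ above. The second follows because $ \rho_{\star} : (X,\star) \rightarrow N $ is a $ G $-equivariant isomorphism (Proposition \ref{prop_bracoid}) and $ \rho_{\star}(x)^{-1}[\bar{e}] = x $.
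\end{proof}

We end by using \eqref{eqn_key} to identify a Hopf algebra without computing a fixed ring.

\begin{example}
Suppose that $ n $ is invertible in $ K $, that $ L = K(\alpha) $ with $ \alpha $ nonzero and $ \alpha^{n} \in K $, and that $ E = L(\zeta) $ with $ \zeta $ a primitive $ n $th root of unity. Then $ X $ consists of the embeddings $ x_{k} : \alpha \mapsto \zeta^{k}\alpha $, and $ G $ permutes the indices $ k \in \mathbb{Z}/n\mathbb{Z} $ by affine maps. As in Example \ref{eg_affine}, the rule $ x_{k} \star x_{\ell} = x_{k+\ell} $ gives a skew bracoid. For $ 0 \leq i < n $ let $ h_{i} $ be the projection of $ L = \bigoplus_{m=0}^{n-1} K\alpha^{m} $ onto $ K\alpha^{i} $. Then $ h_{i} = \frac{1}{n} \sum_{k} \zeta^{-ik}x_{k} $, and so
\[ x_{k} \circ h_{i} = \zeta^{ik}h_{i} = x_{k} \star h_{i} \mbox{ for all } k. \]
By \eqref{eqn_H} each $ h_{i} $ lies in the corresponding Hopf algebra $ H $. Comparing dimensions, $ H $ is the algebra of endomorphisms of $ L $ that are diagonal in the basis $ 1,\alpha,\ldots,\alpha^{n-1} $.
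\end{example}

\end{document}
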